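\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
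\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\GL}{GL}

\title{Products of algebraically independent polynomials\\ have many partial derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dimension of the space of partial derivatives is one of the basic complexity measures for polynomials. Shpilka asked whether it is at least $\exp(\Omega(k))$ for every product of $k$ algebraically independent polynomials. Lower bounds were known when the factors are linear or quadratic, or when they have a common zero at which they meet transversally. To the best of our knowledge, no superpolynomial bound was known in general, even for cubic factors.

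We prove a lower bound of $\exp(\Omega(k^{1/6}))$ with no assumption on the factors, their degrees, or the number of variables. It holds for every nonzero multiple of the product. Equivalently, if the partial derivatives of a polynomial span a space of dimension $D$, then its irreducible factors have transcendence degree $O(\log^6 D)$. For factors of degree at most $d$ we also prove the bound $\exp(\Omega((k/d)^{1/3}))$. The bound $\exp(\Omega(k))$ itself remains open.

The proof shows that a polynomial with few partial derivatives cannot vanish to high order along a curved variety, and deduces that it vanishes on a large affine subspace. It then uses a form of semistable reduction to repeat this argument many times.
\end{abstract}

\section{Introduction}

This paper is about the interaction of two basic notions of algebraic complexity: the \emph{partial derivative measure} and \emph{algebraic independence}.

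For a polynomial $f\in\C[x_1,\ldots,x_n]$, let $D(f)$ be the dimension of the space spanned by $f$ and its partial derivatives of all orders. This number is called the \emph{partial derivative complexity} of $f$. Since the work of Nisan and Wigderson~\cite{NW97}, it and its variants have been a main source of lower bounds for arithmetic circuits; see the survey~\cite{CKW11}. In commutative algebra, $D(f)$ is the length of the apolar algebra of $f$.

\paragraph*{Partial derivatives of a product.}
The product rule gives $D(gh)\le D(g)D(h)$. Lower bounds for products are much harder, because of cancellation. The monomial $x_1\cdots x_k$ has $D=2^k$, while $x^k-y^k$, which is also a product of $k$ distinct linear forms, has $D=2k$. The following question proposes that algebraic dependence among the factors is the only cause of such a collapse. It was recorded by Chaugule, Kumar, Limaye, Mohapatra, She and Srinivasan in their work on Schur polynomials~\cite{CKLMSS}.

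\begin{question}[Shpilka]\label{q:shpilka}
Is $D(g_1\cdots g_k)\geq\exp(\Omega(k))$ whenever $g_1,\ldots,g_k$ are algebraically independent?
\end{question}

Chaugule et al.\ proved the bound $2^k$ under a hypothesis that they call Property~S: the $g_i$ have a common zero at which their gradients are linearly independent. They deduced the same bound for $\prod_i(g_i+a_i)$ with generic constants $a_i$. Property~S does not follow from algebraic independence. The polynomials $x$ and $xy+1$ have no common zero, and the curves $y=0$ and $y=x^2$ meet only tangentially. Recently, Shalmon and Shpilka~\cite{SS26} proved a lower bound for products of linearly independent \emph{quadratic} polynomials. We are not aware of an earlier superpolynomial bound for unrestricted factors of any degree above two.

Our main result is such a bound for all degrees at once.

\begin{theorem}[Main Theorem]\label{thm:main}
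Let $g_1,\ldots,g_k\in\C[x_1,\ldots,x_n]$ be algebraically independent, and let $f$ be a nonzero multiple of $g_1\cdots g_k$. Then
\[
D(f)\ \geq\ 2^{\Omega(k^{1/6})}.
\]
If the $g_i$ have degree at most $d$, then moreover $\log D(f)=\Omega\big((k/\log(d+1))^{1/5}\big)$. The implied constants are absolute.
\end{theorem}

Thus Question~\ref{q:shpilka} has a positive answer up to a polynomial loss in the exponent. We do not obtain the exponent $\Omega(k)$ that it asks for. In two natural cases a shorter argument gives a better exponent than $k^{1/6}$.

\begin{theorem}\label{thm:lowdeg}
Let $g_1,\ldots,g_k$ and $f$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If the $g_i$ have degree at most $d$, then $D(f)\geq 2^{\Omega((k/d)^{1/3})}$.
\item If the $g_i$ are homogeneous and their common zero set has codimension $k$, then $D(f)\ge 2^{\Omega(k^{1/3})}$, whatever the degrees.
\end{enumerate}
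\end{theorem}

\paragraph*{Factors of polynomials with few derivatives.}
Theorem~\ref{thm:main} can be read as a structure theorem. It applies in particular to depth-three powering circuits, that is, sums of powers of affine forms~\cite{Sax08}.

\begin{corollary}\label{cor:factors}
The irreducible factors of a nonconstant polynomial $f$ have transcendence degree $O(\log^6D(f))$. If $f$ is a sum of $s$ powers of affine forms, with exponents at most $e$, then this transcendence degree is $O(\log^6(s(e+1)))$.
\end{corollary}

The monomial $x_1\cdots x_k$ shows that one power of the logarithm is needed. We also obtain a bound in every constant degree under the weaker hypothesis of~\cite{SS26}, linear independence.

\begin{corollary}\label{cor:linear}
Fix $d$. If $g_1,\ldots,g_m$ are linearly independent and have degree at most $d$, then every nonzero multiple $f$ of their product has $D(f)\geq 2^{\Omega(m^{1/(3d)})}$.
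\end{corollary}

Here the right answer is of the form $2^{m^{\Theta(1/d)}}$, since a product of $m$ distinct monomials of degree at most $d$ in $O(m^{1/d})$ variables has $D\le 2^{O(m^{1/d}\log m)}$. For $d=2$ we do not claim to improve on~\cite{SS26}.

\paragraph*{Curvature in place of transversality.}
Suppose that $m$ of the factors have a common zero. Then $f$ vanishes to order $m$ along a variety $Y$ of codimension at most $m$. We make no attempt to control how the factors meet along $Y$, and look at the shape of $Y$ itself. If $Y$ is sufficiently curved in every normal direction, then $f$ has exponentially many derivatives. If it is nearly flat in some normal direction, then we can cut by an affine subspace and lower the codimension of $Y$. This gives our main technical lemma.

\begin{lemma}[Main Technical Lemma (informal)]\label{lem:informal}
If $D(f)<2^w$ and $16w$ factors of $f$ have a common zero, then $f$ vanishes on an affine subspace of codimension $O(w^2)$.
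\end{lemma}

The formal statement is Corollary~\ref{cor:subspace}. It is useful because of a simple fact: if $f$ vanishes on an affine subspace, then restricting $f$ to any \emph{parallel} subspace at least halves $D(f)$. So the lemma cannot be applied $w$ times in succession.

\paragraph*{Keeping a common zero.}
The remaining difficulty is that the factors may have no common zero, either at the start or after a restriction. We can create one by passing to initial forms, which does not increase $D$. But initial forms of independent polynomials may be dependent, and may even be equal.

We therefore replace algebraic independence by a numerical condition, which we call \emph{balance}. It says that shrinking a neighbourhood of the origin cannot make many factors small unless the neighbourhood loses a comparable amount of volume. Algebraically independent polynomials have a balanced degeneration. A balanced tuple can be restricted to a generic subspace close to the origin and degenerated again, so that it stays balanced and most factors still vanish at the origin. This allows $w$ rounds once $k$ is a large enough multiple of $w^6$.

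\paragraph*{Other related work.}
Singularities were used to bound Waring rank by Landsberg and Teitler~\cite{LT10}. Lower bounds for all multiples of a polynomial were studied in~\cite{FSTW21}, with applications to proof complexity. D'Angelo and Lebl~\cite{DL12} and Al Helal and Lebl~\cite{AL25} bound the Hermitian rank of multiples of a power of a quadric. These results are close in spirit to the hypersurface case of Lemma~\ref{lem:curved}, and~\cite{AL25} also works with weighted initial forms.

Three of our tools are adaptations of known ideas. Lemma~\ref{lem:doubling} uses the rank inequality for a matrix with a zero block, familiar from communication complexity~\cite{NW95}. Lemma~\ref{lem:flat} is a version of the classical envelope argument for degenerate Gauss maps~\cite{GH79}. Obtaining a semistable reduction by optimizing over coordinate changes defined over a valuation ring follows Koll\'ar~\cite{Kol97}.

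\paragraph*{Organization of the paper.}
Section~\ref{sec:prelim} collects notation and standard facts. Section~\ref{sec:geometry} proves Lemma~\ref{lem:informal}. We prove Theorem~\ref{thm:lowdeg} in Section~\ref{sec:lowdeg}, Theorem~\ref{thm:main} in Sections~\ref{sec:balanced}--\ref{sec:mainproof}, and the corollaries in Section~\ref{sec:cors}. Section~\ref{sec:open} lists open problems.

\section{Notations and Preliminaries}\label{sec:prelim}

We work over $\C$. The results carry over to every field of characteristic zero, since the field generated by the coefficients embeds in $\C$. Tuples are written in boldface. The letter $w$ always denotes a positive integer. For a nonzero polynomial $f$, its \emph{multiplicity} at a point $\vy$ is the least degree of a monomial of $f(\vy+\vx)$. We write $\mult(f)$ for the multiplicity at the origin, and $a_+$ for $\max(a,0)$.

\subsection{Partial derivatives as a rank}

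Let $\F$ be a field of characteristic zero and let $f\in\F[\vx]$. Taylor's formula reads $f(\vx+\vy)=\sum_{\ve}\partial^{\ve}f(\vx)\,\vy^{\ve}/\ve!$. So $D(f)$ is the rank of the matrix of coefficients of $f(\vx+\vy)$, with rows indexed by monomials in $\vx$ and columns by monomials in $\vy$. As $\F$ is infinite,
\begin{equation}\label{eq:rank}
D(f)=\operatorname{rank}\big(f(\vp+\vq)\big)_{\vp,\vq\in\F^n}.
\end{equation}
It follows that $D(f)$ is unchanged by extending $\F$, and that it does not increase under an affine substitution $\vx=\vb+M\vz$. In particular, it does not increase when $f$ is restricted to an affine subspace. A nonzero $f$ has derivatives of every degree up to $\deg f$, so $D(f)>\deg f$.

\begin{lemma}[Halving]\label{lem:doubling}
Let $W\subseteq\F^n$ be a linear subspace, and suppose that $f$ vanishes on $\va+W$. Then $D(f|_{\vb+W})\le D(f)/2$ for every $\vb\in\F^n$.
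\end{lemma}
\begin{proof}
Let $r=D(f|_{\vb+W})$. Choose $\vp_1,\ldots,\vp_r,\vq_1,\ldots,\vq_r\in W$ such that $N=(f(\vb+\vp_i+\vq_j))_{i,j}$ is invertible. In the matrix \eqref{eq:rank}, take the rows $\vp_i$ and $\vb-\va+\vp_i$, and the columns $\va+\vq_j$ and $\vb+\vq_j$. The result is $\left(\begin{smallmatrix}0&N\\N&*\end{smallmatrix}\right)$, which has rank $2r$.
\end{proof}

\subsection{Algebraic independence and the Jacobian}

We use the Jacobian criterion~\cite{CKW11}: the transcendence degree $r$ of $g_1,\ldots,g_k\in\C[\vx]$ is the rank of $(\partial g_i/\partial x_j)$ at a generic point. It has two immediate consequences. If $W$ is a linear subspace of codimension $c$, then the restrictions of the $g_i$ to a generic translate of $W$ have transcendence degree at least $r-c$. Also, there is an affine subspace of dimension $r$ on which the restrictions have transcendence degree $r$.

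\subsection{Valuations and initial forms}

Let $\K$ be the field of Hahn series $\sum_{q\in\R}a_qt^q$, with $a_q\in\C$ and well-ordered support. It is algebraically closed; see~\cite[Section 2.1]{MS15}. The valuation $\val$ of a nonzero series is its least exponent. Let $\cO$ be the ring of series of nonnegative valuation. Taking the constant term is a ring homomorphism $\cO\to\C$, called \emph{reduction}.

For a nonzero $G\in\K[\vx]$, let $\val G$ be the least valuation of a coefficient of $G$. The \emph{initial form} $\init G\in\C[\vx]$ is the reduction of $t^{-\val G}G$. It is nonzero. For $\gamma\in\R^n$, let $t^\gamma$ be the diagonal matrix with entries $t^{\gamma_1},\ldots,t^{\gamma_n}$.

\begin{lemma}\label{lem:initial}
Let $G,H\in\K[\vx]$ be nonzero.
\begin{enumerate}
\item $\init(GH)=\init G\cdot\init H$.
\item $D(\init G)\le D(G)$.
\item Let $g=\init G$, $A\in\GL_n(\C)$ and $\gamma\in\R_{\ge0}^n$. For all sufficiently small $\theta>0$,
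\[
\val G(At^{\theta\gamma}\vx)=\val G+\theta\cdot\val g(At^\gamma\vx).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\val G=\val H=0$. The first item holds because $\C[\vx]$ is a domain. The second holds because the coefficient matrix of $G(\vx+\vy)$ reduces to that of $(\init G)(\vx+\vy)$.

For the third, write $G(A\vx)=\sum_{\ve}h_{\ve}\vx^{\ve}$. The left side is $\min_{\ve}(\val h_{\ve}+\theta\,\gamma\cdot\ve)$. For small $\theta$ this minimum is attained among the $\ve$ with $\val h_{\ve}=0$. These are the exponents occurring in $g(A\vx)$.
\end{proof}

For $f\in\C[\vx]$ and $\gamma\in\R^n$, the polynomial $\init f(t^\gamma\vx)$ is the part of $f$ of least weight when $x_j$ has weight $\gamma_j$. So passing to this part does not increase $D$. The same is true of the part of highest degree.

Let $\cM_n$ be the set of $n\times n$ matrices over $\cO$ with nonzero determinant. Gaussian elimination, with a pivot of least valuation at each step, writes any $M\in\cM_n$ as $Bt^\gamma B'$ with $B,B'\in\GL_n(\cO)$ and $\gamma\in\R^n_{\geq0}$. Define
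\[
\vol M=\val\det M=|\gamma|_1,\qquad
\depth M=\min\{\Gamma\ge0: t^\Gamma M^{-1}\text{ has entries in }\cO\}=|\gamma|_\infty .
\]
Both are $0$ if $n=0$. Under matrix multiplication, $\vol$ is additive and $\depth$ is subadditive.

The next lemma will guarantee that our optimization problems have solutions. It rests on the theorem of Bieri and Groves together with the fundamental theorem of tropical geometry~\cite[Chapter 3]{MS15}. We use them in this form: if $X$ is a closed subvariety of $(\K^*)^N$, then the coordinatewise valuations of the points of $X$ form a finite union of closed convex polyhedra in $\R^N$.

\begin{lemma}\label{lem:closed}
For nonzero $G_1,\ldots,G_k\in\K[x_1,\ldots,x_n]$, the following subset of $\R^{k+2}$ is closed:
\[
\big\{(\vol M,\ \depth M,\ \val G_1(M\vx),\ldots,\val G_k(M\vx)) : M\in\cM_n\big\}.
\]
\end{lemma}
\begin{proof}
Embed $\GL_n(\K)$ as a closed subvariety of an affine space, using as coordinates the entries of $M$ and $M^{-1}$, the determinant of $M$, and the coefficients of all the $G_i(M\vx)$. Partition it according to which coordinates vanish. Each of the finitely many pieces is a closed subvariety of a torus, so its valuation vectors form a finite union of closed polyhedra. The condition $M\in\cM_n$ imposes weak linear inequalities on these vectors. The $k+2$ quantities are continuous piecewise linear functions of them. Finally, a linear image of a closed polyhedron is closed.
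\end{proof}

\subsection{The Segre ring}

\begin{lemma}\label{lem:segre}
Let $S=\bigoplus_{i\geq 0}\C[\zeta_1,\ldots,\zeta_p]_i\otimes\C[y_1,\ldots,y_q]_i$, where the subscript $i$ denotes forms of degree $i$. Suppose that $\xi_1,\ldots,\xi_N\in S_1$ have no common zero on $\PP^{p-1}\times\PP^{q-1}$. Then $S$ is generated as a module over $\C[\xi_1,\ldots,\xi_N]$ by elements of degree at most $q-1$.
\end{lemma}
\begin{proof}
The ring $S$ has dimension $p+q-1$. It is a normal affine semigroup ring, so it is Cohen--Macaulay by Hochster's theorem~\cite{Hoc72}. By Euler's transformation of the hypergeometric series, its Hilbert series is
\[
\sum_{i\ge0}\binom{p-1+i}{i}\binom{q-1+i}{i}x^i=\frac{\sum_{i\geq0}\binom{p-1}{i}\binom{q-1}{i}x^i}{(1-x)^{p+q-1}} .
\]
Any $p+q-1$ generic linear combinations of the $\xi_l$ have no common zero. They therefore form a system of parameters, and hence a regular sequence. The Hilbert series of the quotient by them is the numerator above, which has degree at most $q-1$. The graded Nakayama lemma completes the proof.
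\end{proof}

\section{Multiplicity, curvature and affine subspaces}\label{sec:geometry}

Let $Y\subseteq\C^n$ be an irreducible variety of codimension $j\geq1$, and let $\vy$ be a smooth point of $Y$. A \emph{conormal vector} at $\vy$ is a linear form $\nu$ that vanishes on the tangent space $T_{\vy}Y$. The conormal vectors form a space of dimension $j$.

\begin{definition}\label{def:rank}
For a conormal vector $\nu$ at $\vy$, the function $\nu|_Y$ has a critical point at $\vy$. The \emph{rank} of $\nu$ is the rank of the Hessian of $\nu|_Y$ at $\vy$.
\end{definition}

This is the rank of the second fundamental form of $Y$ in the direction $\nu$. We treat high rank and low rank in turn.

\subsection{The curved case}

\begin{lemma}\label{lem:curved}
Let $f\neq0$ have multiplicity at least $16w$ at every point of $Y$. Suppose that, on a nonempty Zariski open set of smooth points of $Y$, every nonzero conormal vector has rank at least $j+w$. Then $D(f)\geq2^w$.
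\end{lemma}
\begin{proof}
We first pass to a weighted initial form of $f$. We then find a commutative algebra inside its space of derivatives, and show that this algebra is large.

\medskip\noindent\emph{Step 1: the initial form.}
Let $m\ge16w$ be the least multiplicity of $f$ at a point of $Y$. It is attained on a nonempty Zariski open subset of $Y$. Choose a point that lies both in this set and in the open set of the statement. Take affine coordinates $(\vu,\vz)\in\C^j\times\C^{n-j}$ centred at this point, with tangent space $\{\vu=0\}$. Locally, $Y$ is a graph $\vu=\varphi(\vz)$, where $\varphi(\vz)=Q(\vz)+O(|\vz|^3)$ and $Q$ is a $j$-tuple of quadratic forms.

Put $\vv=\vu-\varphi(\vz)$ and expand $f=\sum_{\ve}f_{\ve}(\vz)\vv^{\ve}$. The multiplicity is at least $m$ along $\{\vv=0\}$, so $f_{\ve}=0$ for $|\ve|_1<m$. It equals $m$ at the origin, so the form
\[
P(\vv)=\sum_{|\ve|_1=m}f_{\ve}(0)\vv^{\ve}
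\]
is nonzero. Give the variables $\vu$ weight $2$ and the variables $\vz$ weight $1$. The part of $f$ of least weight is $h(\vu,\vz)=P(\vu-Q(\vz))$. Since $P(\vu)=h(\vu,0)$, we have
\begin{equation}\label{eq:P}
D(P)\le D(h)\le D(f).
\end{equation}

Define symmetric bilinear forms $B=(B_1,\ldots,B_j)$ by $Q(\vz+\vy)=Q(\vz)+Q(\vy)+B(\vz,\vy)$. By hypothesis, $\sum_a\nu_aB_a$ has rank at least $j+w$ for every $\nu\neq0$. The union of the kernels of these forms is a closed cone in $\C^{n-j}$, of dimension at most
\[
(j-1)+(n-j)-(j+w)=(n-j)-(w+1).
\]
So there is a subspace $W\subseteq\C^{n-j}$ of dimension $w+1$ that meets this cone only at $0$.

\medskip\noindent\emph{Step 2: the algebra.}
The value of $h$ at the sum of the points $(Q(\vz),\vz)$ and $(\vu+Q(\vy),-\vy)$ is $P(\vu+B(\vz,\vy))$. Regard this as a polynomial in $(\vu,\vy)\in\C^j\times W$, depending on a parameter $\vz\in\C^{n-j}$. By \eqref{eq:rank}, these polynomials span a space $V$ with $\dim V\le D(h)$.

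Let $\zeta_a$ act as $\partial/\partial u_a$, and let $A$ be the quotient of $\C[\zeta_1,\ldots,\zeta_j]$ by the ideal of operators that annihilate $P$. This is a graded algebra with $\dim A=D(P)$ and $A_m\ne0$. Let $\vb_1,\ldots,\vb_{n-j}$ be the standard basis of $\C^{n-j}$, and set
\[
\xi_l=\sum_{a=1}^j\zeta_a\,B_a(\vb_l,\vy)\ \in\ \C[\zeta]_1\otimes\C[W]_1\qquad(1\le l\le n-j).
\]
Taylor's formula gives
\[
P(\vu+B(\vz,\vy))=\sum_{\ve}\frac{\vz^{\ve}}{\ve!}\,\xi^{\ve}P .
\]
Hence $V=E\cdot P$, where $E$ is the subalgebra of $A\otimes\C[W]$ generated by the $\xi_l$. Applying an element of $A\otimes\C[W]$ to $P$ is an injective map. So $\dim E=\dim V\le D(f)$.

\medskip\noindent\emph{Step 3: counting.}
By the choice of $W$, the $\xi_l$ have no common zero on $\PP^{j-1}\times\PP(W)$. The algebra $T=\bigoplus_iA_i\otimes\C[W]_i$ is a quotient of the corresponding Segre ring. By Lemma~\ref{lem:segre}, it is generated as an $E$-module by $T_0\oplus\cdots\oplus T_w$. By \eqref{eq:P}, this generating space has dimension at most $\binom{2w}{w}\dim A\le4^wD(f)$. Therefore
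\[
4^wD(f)^2\ \geq\ \dim T\ \geq\ \dim T_m\ \geq\ \binom{m+w}{w}\ \geq\ \Big(\frac mw\Big)^w\ \geq\ 16^w,
\]
and so $D(f)\ge2^w$.
\end{proof}

\subsection{The flat case}

\begin{lemma}\label{lem:flat}
Suppose that the smooth points having a nonzero conormal vector of rank at most $r$ are Zariski dense in $Y$. Then there is an affine subspace $L$ of codimension at most $r+j+1$ such that $Y\cap L$ has an irreducible component of codimension at most $j-1$ in $L$.
\end{lemma}
\begin{proof}
The pairs $(\vy,[\nu])$ with $\nu$ of rank at most $r$ form a closed subvariety of the projectivized conormal bundle of the smooth locus. Some component of it dominates $Y$. By generic smoothness, on a small Euclidean open subset of $Y$ we can choose a nonzero conormal vector $\nu(\vy)$ of rank at most $r$ that depends holomorphically on $\vy$. After shrinking the open set and rescaling $\nu$, we may assume that one fixed coordinate of $\nu$ is identically $1$. We may also assume that the differential of $\vy\mapsto\nu(\vy)$ has constant rank $\rho$.

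In any local coordinates on $Y$ we have $\nu\cdot\partial_b\vy=0$. Differentiating gives $\partial_a\nu\cdot\partial_b\vy=-\nu\cdot\partial_a\partial_b\vy$, and the matrix on the right has rank at most $r$. So the differential of $\nu$, followed by the restriction of linear forms to $T_{\vy}Y$, has rank at most $r$. The restriction map has a kernel of dimension $j$. Hence $\rho\le r+j$.

By the constant rank theorem, there are local coordinates $(\vs,\vs')$ on $Y$, with $\vs\in\C^\rho$, in which $\nu$ depends only on $\vs$ and is an immersion in $\vs$. Let $\psi=\nu\cdot\vy$. Since $\nu$ is conormal, $d\psi=d\nu\cdot\vy$. Thus $\psi$ also depends only on $\vs$, and $\partial\psi/\partial s_a=(\partial\nu/\partial s_a)\cdot\vy$. It follows that the submanifold $\{\vs=0\}$ of $Y$ lies in
\[
L=\Big\{\vx:\ \nu(0)\cdot\vx=\psi(0),\quad \frac{\partial\nu}{\partial s_a}(0)\cdot\vx=\frac{\partial\psi}{\partial s_a}(0)\ \text{ for }1\le a\le\rho\Big\}.
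\]
The $\rho$ derivatives of $\nu$ are linearly independent. They all vanish in the coordinate where $\nu$ equals $1$, so $\nu(0)$ is not in their span. Hence $L$ has codimension exactly $\rho+1$. The submanifold $\{\vs=0\}$ has dimension $n-j-\rho=\dim L-(j-1)$, which proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:informal}}

\begin{theorem}\label{thm:subspace}
Let $f\ne0$ satisfy $D(f)<2^w$. Suppose that $f$ has multiplicity at least $16w$ at every point of an irreducible variety $Y$ of codimension $j$. Then $f$ vanishes on an affine subspace of codimension at most $j(j+w+1)$.
\end{theorem}
\begin{proof}
We induct on $j$. The case $j=0$ cannot occur, since $f\neq 0$. Let $j\geq1$. The curvature hypothesis of Lemma~\ref{lem:curved} must fail, so Lemma~\ref{lem:flat} applies with $r=j+w-1$. It gives an affine subspace $L$ of codimension at most $2j+w$, and a component $Y'$ of $Y\cap L$ of codimension at most $j-1$ in $L$.

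If $f$ vanishes on $L$, we are done. Otherwise $f|_L$ is nonzero, has multiplicity at least $16w$ along $Y'$, and satisfies $D(f|_L)<2^w$. By induction, $f$ vanishes on an affine subspace of codimension at most $(2j+w)+(j-1)(j+w)=j(j+w+1)$.
\end{proof}

\begin{corollary}\label{cor:subspace}
Let $f$ be a nonzero multiple of a product of $16w$ polynomials that have a common zero. If $D(f)<2^w$, then $f$ vanishes on an affine subspace of codimension at most $288w^2$.
\end{corollary}
\begin{proof}
A component $Y$ of the common zero set has codimension at most $16w$, and $f$ has multiplicity at least $16w$ along it. Apply Theorem~\ref{thm:subspace}, and note that $16w(17w+1)\le288w^2$.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{thm:lowdeg}}\label{sec:lowdeg}

Homogeneous polynomials of positive degree always have a common zero. For them, Corollary~\ref{cor:subspace} can be iterated directly.

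\begin{lemma}\label{lem:homog}
Let $h_1,\ldots,h_k$ be homogeneous of positive degree. Let $H$ be a nonzero homogeneous multiple of their product, with $D(H)<2^w$. Then there is a linear subspace of codimension at most $288w^3$ on which all but fewer than $16w$ of the $h_i$ vanish.
\end{lemma}
\begin{proof}
We construct linear subspaces $\C^n=W_0\supset W_1\supset\cdots$ and nonzero homogeneous polynomials $H_r$ on $W_r$, starting from $H_0=H$. We maintain that $D(H_r)<2^{w-r}$, and that $H_r$ is a multiple of the product of the nonzero restrictions $h_i|_{W_r}$. We stop when fewer than $16w$ of these restrictions are nonzero.

If we have not stopped, Corollary~\ref{cor:subspace} shows that $H_r$ vanishes on an affine subspace $\va+W_{r+1}$ of codimension at most $288w^2$ in $W_r$. By homogeneity, it vanishes on $\theta\va+W_{r+1}$ for all $\theta\ne0$, and hence on $W_{r+1}$.

Choose coordinates $(\vu,\vz)$ on $W_r$ with $W_{r+1}=\{\vu=0\}$. Let $H^*$ be the part of $H_r$ of least degree in $\vu$. It also vanishes on $W_{r+1}$. Put $H_{r+1}(\vz)=H^*(\vu_0,\vz)$, where $\vu_0$ is chosen to make this nonzero. Then $H_{r+1}$ is homogeneous, and Lemma~\ref{lem:doubling} gives
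\[
D(H_{r+1})\le D(H^*)/2\le D(H_r)/2.
\]
If $h_i$ does not vanish on $W_{r+1}$, then the part of $h_i|_{W_r}$ of least degree in $\vu$ is $h_i|_{W_{r+1}}$. So the divisibility condition is preserved.

Since $D(H_r)\geq1$, the process stops at some $r<w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowdeg}]
Let $w=\lfloor\log_2D(f)\rfloor+1$. Apply Lemma~\ref{lem:homog} to the highest-degree parts of the $g_i$ and of $f$, and call the resulting subspace $W$.

For the second item, intersect $W$ with the zero sets of those $g_i$ that do not vanish on it. This gives a set of common zeros of codimension at most $288w^3+16w$. Hence $k\le304w^3$.

For the first item, discard the fewer than $16w$ polynomials $g_i$ whose highest-degree part does not vanish on $W$. Restrict the others, and $f$, to a generic translate of $W$, and discard any that become constant. The restriction of $f$ is nonzero and still has $D<2^w$. The degree of every remaining $g_i$ has dropped, and their transcendence degree has dropped by at most $288w^3+16w$. Repeat this step. After at most $d$ rounds no polynomial remains, so $k\le304\,dw^3$.
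\end{proof}

\subsection{Balanced tuples}\label{sec:balanced}

The argument above may need as many rounds as the degree. The following notion will let us halve $D$ in every round instead.

\begin{definition}[Balance]\label{def:balanced}
Let $\lambda_1,\ldots,\lambda_k>0$, $\alpha>0$ and $\kappa\ge0$. A tuple of nonzero polynomials $g_1,\ldots,g_k\in\C[x_1,\ldots,x_n]$ is \emph{$(\alpha,\kappa)$-balanced with weights $\lambda_i$} if, for all $A\in\GL_n(\C)$ and $\gamma\in\R_{\ge0}^n$,
\[
\sum_{i=1}^k\lambda_i\val g_i(At^\gamma\vx)\ \le\ \alpha|\gamma|_1+\kappa|\gamma|_\infty .
\]
\end{definition}

Here $\val g_i(At^\gamma\vx)$ is the least $\gamma$-weight of a monomial of $g_i(A\vx)$. For example, $x_1,\ldots,x_k$ is $(1,0)$-balanced with unit weights. In contrast, $k$ copies of $x_1$ require $\alpha+\kappa\ge k$.

The defining inequality extends to substitutions over $\cO$.

\begin{lemma}\label{lem:lift}
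Let $g_1,\ldots,g_k$ be $(\alpha,\kappa)$-balanced with weights $\lambda_i$. If $\vy\in\cO^n$ reduces to $0$ and $M\in\cM_n$, then
\[
\sum_i\lambda_i\val g_i(\vy+M\vx)\le\alpha\vol M+\kappa\depth M .
\]
\end{lemma}
\begin{proof}
Write $M=Bt^\gamma B'$ with $B,B'\in\GL_n(\cO)$. Substituting $B'\vx$ for $\vx$ does not change the valuation of a polynomial, so we may take $B'=I$. Let $A\in\GL_n(\C)$ be the reduction of $B$. The polynomial $g_i(\vy+B\vx)=\sum_{\ve}h_{\ve}\vx^{\ve}$ has coefficients in $\cO$ and reduces to $g_i(A\vx)$. Hence
\[
\val g_i(\vy+Bt^\gamma\vx)=\min_{\ve}(\val h_{\ve}+\gamma\cdot\ve)\le\min_{\ve:\,\val h_{\ve}=0}\gamma\cdot\ve=\val g_i(At^\gamma\vx).
\]
Now apply Definition~\ref{def:balanced}.
\end{proof}

The next lemma is the only step in the proof of Theorem~\ref{thm:main} that uses algebraic independence.

\begin{lemma}\label{lem:start}
Let $g_1,\ldots,g_k$ be algebraically independent and of degree at most $d$, and let $f$ be a nonzero multiple of their product. Then there are $k'\geq k/2$ nonzero polynomials $\tilde g_1,\ldots,\tilde g_{k'}$ over $\C$, and a nonzero multiple $\tilde f$ of their product, such that:
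\begin{enumerate}
\item $D(\tilde f)\le D(f)$;
\item every $\tilde g_i$ vanishes at the origin;
\item the $\tilde g_i$ are $(12\ln(d+1),\,0)$-balanced with weights $\lambda_i=1/\mult(\tilde g_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a point $\vy$ at which $f$ is nonzero and the Jacobian of the $g_i$ has rank $k$. After restricting to a suitable affine subspace through $\vy$, we may assume that $n=k$ and that the Jacobian matrix $J$ at $\vy$ is invertible. For $M\in\cM_k$ define
\[
b_i(M)=-\val g_i(\vy+t^{-1}M\vx).
\]
In the polynomial $g_i(\vy+t^{-1}M\vx)$, the constant term is a nonzero complex number, and the coefficient of a monomial of degree $e$ has valuation at least $-e$. So $0\le b_i(M)\le d$. The linear part is given by the $i$th row of $t^{-1}JM$. Hence every entry in the $i$th row of $JM$ has valuation at least $(1-b_i(M))_+$. Taking determinants gives
\begin{equation}\label{eq:jacobian}
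\vol M\ \geq\ \sum_i(1-b_i(M))_+ .
\end{equation}

Put $\eta=1/(4\ln(d+1))$ and
\[
\Phi(M)=\vol M+\eta\sum_i\ln(1+b_i(M)).
\]
We have $\Phi(I)\le k/4$. On the set where $\Phi\le k/4$, the quantities $\vol M$, $\depth M$ and $b_i(M)$ are bounded. By Lemma~\ref{lem:closed}, $\Phi$ attains its minimum. Fix a minimizer $M$ and write $b_i=b_i(M)$. Since $\vol M\le k/4$, inequality \eqref{eq:jacobian} shows that the set $S=\{i: b_i\ge1/2\}$ has at least $k/2$ elements.

Let $\tilde g_i=\init g_i(\vy+t^{-1}M\vx)$ and $\tilde f=\init f(\vy+t^{-1}M\vx)$. By Lemma~\ref{lem:initial}, $\tilde f$ is a nonzero multiple of $\prod_i\tilde g_i$, and $D(\tilde f)\le D(f)$. If a monomial of degree $e$ occurs in $\tilde g_i$, then $-b_i\geq-e$. Hence $\mult(\tilde g_i)\geq b_i$. In particular, $\tilde g_i$ vanishes at the origin for $i\in S$.

Finally, fix $A\in\GL_k(\C)$ and $\gamma\in\R^k_{\geq0}$, and put $v_i=\val\tilde g_i(At^\gamma\vx)\geq0$. Replace $M$ by $MAt^{\theta\gamma}$ for a small $\theta>0$. This increases $\vol$ by $\theta|\gamma|_1$. By Lemma~\ref{lem:initial}, it decreases $b_i$ by $\theta v_i$. As $\Phi$ cannot decrease, letting $\theta\to0$ gives
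\[
\eta\sum_i\frac{v_i}{1+b_i}\le|\gamma|_1 .
\]
For $i\in S$ we have $1+b_i\le3b_i\le3\mult(\tilde g_i)$. So $\sum_{i\in S}v_i/\mult(\tilde g_i)\le(3/\eta)|\gamma|_1$, and the polynomials $\tilde g_i$ with $i\in S$ are as required.
\end{proof}

\subsection{Restricting a balanced tuple}\label{sec:slice}

We now show that an affine subspace in the zero set of $f$ lets us halve $D(f)$, at a small cost in balance and in multiplicity at the origin.

\begin{lemma}\label{lem:slice}
Let $g_1,\ldots,g_k$ be $(\alpha,\kappa)$-balanced with weights $\lambda_i$. Let $f$ be a nonzero multiple of their product that vanishes on an affine subspace of codimension at most $c$. Let $\eps>0$, and put $\kappa'=\kappa+\alpha c$. Then there are nonzero polynomials $g_1',\ldots,g_k'$ over $\C$, and a nonzero multiple $f'$ of their product, such that:
\begin{enumerate}
\item $D(f')\le D(f)/2$;
\item the $g_i'$ are $\big((1+\eps)\alpha,\,(1+\eps)\kappa'\big)$-balanced with the same weights $\lambda_i$;
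\item $\sum_i\lambda_i\big(\mult(g_i)-\mult(g_i')\big)_+\le(1+1/\eps)\,\kappa'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The conclusions only become weaker as $c$ grows, so we may assume that the codimension is exactly $c$. Linear changes of coordinates preserve balance and multiplicity at the origin. So we may write $\vx=(\vu,\vz)$ with $\vu\in\C^c$, and assume that $f$ vanishes on $\{\vu=\va\}$.

Let $\F_0\subset\C$ be the field generated by the coefficients of $f$ and the $g_i$. Choose $\vu_0\in\C^c$ with coordinates algebraically independent over $\F_0$, and define polynomials over $\K$ by
\[
F(\vz)=f(t\vu_0,\vz),\qquad G_i(\vz)=g_i(t\vu_0,\vz).
\]
They are nonzero by the choice of $\vu_0$. Lemma~\ref{lem:doubling}, applied over $\K$, gives $D(F)\le D(f)/2$. For $M\in\cM_{n-c}$ put
\[
\ell_i(M)=\val G_i(M\vz)\geq0,\qquad N(M)=\alpha\vol M+\kappa'\depth M .
\]
The following claim says that the $G_i$ inherit balance up to an additive error. We first use it to finish the proof of the lemma, and prove it afterwards.

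\begin{claim}\label{claim:transfer}
For every $M\in\cM_{n-c}$ we have $\sum_i\lambda_i\ell_i(M)\le N(M)+\kappa'$.
\end{claim}

Consider
\[
\Psi(M)=\sum_i\lambda_i\ell_i(M)-(1+\eps)N(M).
\]
We have $\Psi(I)\ge0$. Whenever $\Psi(M)\geq0$, the claim gives $\eps N(M)\le\kappa'$, and hence
\begin{equation}\label{eq:loss}
\sum_i\lambda_i\ell_i(M)\le(1+1/\eps)\,\kappa' .
\end{equation}
So $\vol M$, $\depth M$ and the $\ell_i(M)$ are bounded on the set where $\Psi\ge0$. By Lemma~\ref{lem:closed}, $\Psi$ attains its maximum. Fix a maximizer $M$, and put
\[
g_i'=\init G_i(M\vz),\qquad f'=\init F(M\vz).
\]
By Lemma~\ref{lem:initial}, $f'$ is a nonzero multiple of $\prod_ig_i'$ and satisfies the first item.

For the second item, fix $A\in\GL_{n-c}(\C)$ and $\gamma\in\R_{\geq0}^{n-c}$, and replace $M$ by $MAt^{\theta\gamma}$ for a small $\theta>0$. This increases $\ell_i$ by $\theta\val g_i'(At^\gamma\vz)$. It increases $N$ by at most $\theta(\alpha|\gamma|_1+\kappa'|\gamma|_\infty)$. As $\Psi$ cannot increase,
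\[
\sum_i\lambda_i\val g_i'(At^\gamma\vz)\le(1+\eps)\big(\alpha|\gamma|_1+\kappa'|\gamma|_\infty\big).
\]

For the third item, recall that every monomial of $g_i$ has degree at least $\mult(g_i)$. So in $G_i(M\vz)=g_i(t\vu_0,M\vz)$, the coefficient of a monomial of degree $e$ has valuation at least $\mult(g_i)-e$. If this monomial occurs in $g_i'$, then $\ell_i(M)\ge\mult(g_i)-e$. Thus $\mult(g_i)-\mult(g_i')\le\ell_i(M)$, and \eqref{eq:loss} completes the proof.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:transfer}]
Write $\ell_i=\ell_i(M)$ and $\Gamma=\depth M$. We will show that the $g_i$ stay equally small when the subspace $\{\vu=t\vu_0\}$ is thickened by $t^{1+\Gamma}$:
\begin{equation}\label{eq:thick}
\val g_i\big(t\vu_0+t^{1+\Gamma}\vu,\ M\vz\big)\ \geq\ \ell_i .
\end{equation}
The left side is the valuation of a polynomial in $(\vu,\vz)$. The point of \eqref{eq:thick} is that the thickness does not depend on the degrees, and this is where we use that $\vu_0$ is generic.

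Extend the coordinates of $\vu_0$ to a transcendence basis of $\C$ over $\F_0$. Let $\delta_1,\ldots,\delta_c$ be the partial derivatives with respect to these $c$ coordinates. They extend uniquely to commuting derivations of $\C$ that vanish on $\F_0$. Let them act on Hahn series coefficient by coefficient. They are then commuting derivations of $\K$ that kill every power of $t$ and do not decrease valuations. By the Leibniz rule, the Taylor map
\[
\sigma:\K\to\K[[\vu]],\qquad\sigma(a)=\sum_{\ve\in\mathbb{N}^c}\frac{\delta^{\ve}a}{\ve!}\,(t^\Gamma\vu)^{\ve}
\]
is a ring homomorphism. It fixes $\F_0$ and the powers of $t$. It sends $\vu_0$ to $\vu_0+t^\Gamma\vu$, and it maps $t^{\ell_i}\cO$ into $t^{\ell_i}\cO[[\vu]]$. Applying $\sigma$ to the coefficients of $g_i(t\vu_0,M\vz)$, we get
\begin{equation}\label{eq:sigma}
g_i\big(t\vu_0+t^{1+\Gamma}\vu,\ \sigma(M)\vz\big)\ \in\ t^{\ell_i}\,\cO[[\vu]][\vz].
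\end{equation}

Now $\sigma(M)=M+t^\Gamma M'$, where $M'$ has entries in $\cO[[\vu]]$ with no constant term. Therefore $\sigma(M)=MU$, where $U=I+(t^\Gamma M^{-1})M'$. By the definition of depth, $U$ has entries in $\cO[[\vu]]$. Its constant term is $I$, so it is invertible over $\cO[[\vu]]$. Substituting $U^{-1}\vz$ for $\vz$ in \eqref{eq:sigma} gives \eqref{eq:thick}.

Finally, apply Lemma~\ref{lem:lift} to the point $(t\vu_0,0)$ and the block diagonal matrix with blocks $t^{1+\Gamma}I_c$ and $M$. This matrix has $\vol$ equal to $c(1+\Gamma)+\vol M$, and depth $1+\Gamma$. Together with \eqref{eq:thick}, this gives
\[
\sum_i\lambda_i\ell_i\ \le\ \alpha\vol M+(\alpha c+\kappa)(1+\Gamma)\ =\ N(M)+\kappa'. \qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}\label{sec:mainproof}

\begin{theorem}[Main theorem, explicit form]\label{thm:explicit}
Let $g_1,\ldots,g_k$ be algebraically independent and of degree at most $d$, and let $f$ be a nonzero multiple of their product. If $D(f)<2^w$, then $k<42000\,w^5\ln(d+1)$.
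\end{theorem}
\begin{proof}
Suppose that $k\ge42000\,w^5\ln(d+1)$. Put
\[
c=288w^2,\qquad\eps=1/w,\qquad\alpha_r=12(1+\eps)^r\ln(d+1),\qquad\kappa_r=r\,c\,\alpha_r .
\]
For $r\le w$ we have $\alpha_r\le36\ln(d+1)$. Also $\kappa_{r+1}=(1+\eps)(\kappa_r+\alpha_rc)$.

Lemma~\ref{lem:start} gives polynomials $g_i^{(0)}$ for $1\le i\le k'$, where $k'\geq k/2$, and a nonzero multiple $f^{(0)}$ of their product. Fix the weights $\lambda_i=1/\mult(g_i^{(0)})$ for the rest of the proof. For $r=0,1,\ldots,w$, we construct nonzero polynomials $g_i^{(r)}$ and a nonzero multiple $f^{(r)}$ of their product such that:
\begin{enumerate}
\item[(a)] $D(f^{(r)})<2^{w-r}$;
\item[(b)] the $g_i^{(r)}$ are $(\alpha_r,\kappa_r)$-balanced with weights $\lambda_i$;
\item[(c)] $\sum_i\lambda_i\big(\mult(g_i^{(0)})-\mult(g_i^{(r)})\big)_+\le72\,r\,cw^2\ln(d+1)$.
\end{enumerate}
These conditions hold for $r=0$. Assume that they hold for some $r<w$.

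An index $i$ for which $g_i^{(r)}$ does not vanish at the origin contributes exactly $1$ to the sum in (c). So the number of $g_i^{(r)}$ that vanish at the origin is at least
\[
k/2-72\,cw^3\ln(d+1)\ \geq\ (21000-20736)\,w^5\ln(d+1)\ \geq\ 16w .
\]
By Corollary~\ref{cor:subspace}, $f^{(r)}$ vanishes on an affine subspace of codimension at most $c$. Apply Lemma~\ref{lem:slice} to obtain $g_i^{(r+1)}$ and $f^{(r+1)}$. Its first two items give (a) and (b) for $r+1$. By its third item, the sum in (c) grows by at most
\[
(1+w)(\kappa_r+\alpha_rc)=(1+w)(r+1)\,c\,\alpha_r\le72\,cw^2\ln(d+1).
\]
This gives (c) for $r+1$.

For $r=w$, condition (a) says that the nonzero polynomial $f^{(w)}$ has $D(f^{(w)})<1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:explicit} with $w=\lfloor\log_2D(f)\rfloor+1$. Since $f$ is nonconstant, $w\le2\log_2D(f)$. This proves the second bound. For the first, let $d$ be the largest degree of a $g_i$. Then $d+1\le\deg f+1\le D(f)<2^w$, so $\ln(d+1)<w$. Hence $k<42000\,w^6$.
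\end{proof}

\subsection{Proofs of the corollaries}\label{sec:cors}

\begin{proof}[Proof of Corollary~\ref{cor:factors}]
Choose a maximal algebraically independent set among the irreducible factors of $f$. No two of its members are proportional, so their product divides $f$. The first statement now follows from Theorem~\ref{thm:main}. For the second, note that $D$ is subadditive, and that $D(\ell^{e})\le e+1$ for an affine form $\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Let $r$ be the transcendence degree of $g_1,\ldots,g_m$. Restrict them to an affine subspace of dimension $r$ on which they still have transcendence degree $r$. The restriction map on the domain $\C[g_1,\ldots,g_m]$ is injective, because a nonzero kernel would lower the transcendence degree. So the restrictions are $m$ linearly independent polynomials of degree at most $d$ in $r$ variables. This gives $m\le(r+1)^d$. Now apply the first item of Theorem~\ref{thm:lowdeg} to $r$ algebraically independent members of the family.
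\end{proof}

\section{Open problems}\label{sec:open}

\begin{itemize}
\item Question~\ref{q:shpilka} is still open in its exact form, and we know of no example with $D(g_1\cdots g_k)<2^k$. Our argument loses in two places. Corollary~\ref{cor:subspace} spends $O(w^2)$ dimensions to gain one factor of $2$, which limits the method to the exponent $1/3$. Maintaining balance over $w$ rounds accounts for the gap between $1/3$ and $1/6$.

\item The following special case seems to be a natural first step towards a linear exponent. Is there a constant $C$ such that every product of $k$ quadratic forms, each of rank at least $Ck$, has $D\geq2^{\Omega(k)}$? Lemma~\ref{lem:curved} needs high rank in \emph{every} conormal direction, and linear combinations of such forms can have low rank.

\item Is there an analogue for sparsity? Suppose that the Newton polytopes of $k$ polynomials in $k$ variables have positive mixed volume. Must every nonzero multiple of their product have superpolynomially many monomials?

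\item Does Theorem~\ref{thm:main} hold in positive characteristic, with Hasse derivatives? Lemma~\ref{lem:curved} fails there, because Frobenius powers of a quadric have few derivatives.
\end{itemize}

\end{document}
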